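\documentclass[10pt, letterpaper, onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{cite}
\usepackage{bm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\eqtri}{\triangleq}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\len}[1]{\lVert#1\rVert}
\newcommand{\Eg}{E_{\mathrm{g}}}
\newcommand{\Es}{E_{\mathrm{s}}}

\title{On the Conditional Smooth R\'enyi Entropy and Lists:\\ A Short Proof of Kuzuoka's Formulas}
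\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuzuoka showed that a conditional smooth R\'enyi entropy determines the cost of guessing, and of variable-length source coding, when errors are allowed, and he evaluated its rate for mixtures of i.i.d.~sources. A short proof of these results is given. The entropy is compared with the least probability that a list of given size, chosen from the side-information, misses the source output. The miss probability of a list is linear in the source distribution, so a mixture can be treated one component at a time. The single-letter formula then follows from concavity, Markov's inequality, and the law of large numbers. Neither majorization nor the information spectrum of the mixture is needed. The same comparison yields the general formulas for the optimal exponents and the one-shot upper bound for guessing.
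\end{abstract}

\begin{IEEEkeywords}
conditional smooth R\'enyi entropy, guessing, lists, mixed sources, side information, source coding
\end{IEEEkeywords}

\section{Introduction}

Suppose that a guesser observes $Y$ and then proposes candidates for $X$, one at a time, until one is right. Massey \cite{Massey} studied the mean number of guesses. Arikan \cite{Arikan} showed that its $\rho$-th moment is governed by Arimoto's conditional R\'enyi entropy \cite{Arimoto} of order $1/(1+\rho)$.

Kuzuoka \cite{Kuzuoka} allowed the guesser to give up with probability at most $\varepsilon$, and introduced a smoothed entropy $H_\alpha^\varepsilon(X|Y)$ suited to this problem. His main result is that the optimal guessing exponent is $\rho$ times the rate of this entropy, and that for a mixture of i.i.d.~sources the rate is the conditional Shannon entropy of one component, selected by $\varepsilon$.\footnote{Theorem numbers and descriptions of proofs in \cite{Kuzuoka} refer to the arXiv version.}

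Most of the work in \cite{Kuzuoka} goes into evaluating the rate. The minimizer in the definition of $H_\alpha^\varepsilon(X|Y)$ is first described by means of Schur concavity. Three lemmas then locate the conditional information spectrum of the mixture. Finally, the minimizer is intersected with the slices of the spectrum, and an averaging argument over $y$ finds a set of side-information values on which enough mass survives. In this paper we give a proof that has none of these steps.

\subsection{Contributions}

Let $\eta(t)$ be the least probability that $X$ lies outside a list of at most $t$ candidates chosen from $Y$. Our proof rests on two facts.

The first, Lemma \ref{lem:list}, compares the entropy with $\eta$. For $\alpha=1/(1+\rho)$,
\[
 \eta(t)\le\varepsilon\ \Longrightarrow\ H_\alpha^\varepsilon(X|Y)\le\log t,
 \qquad\quad
 \eta(t)\le\varepsilon+t^{-\rho}e^{\rho H_\alpha^\varepsilon(X|Y)}.
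\]
The second, Lemma \ref{lem:mix}, says that for a mixture $\eta(e^{nR})$ tends to the total weight of the components whose conditional entropy exceeds $R$. This is easy because the size constraint on a list does not involve the distribution. The conditional distribution of the mixture, whose weights vary with $y^n$, never has to be examined.

Together these facts give the single-letter formula \cite[Theorem 2]{Kuzuoka}. Its whole proof is Appendices \ref{app:lemmas} and \ref{app:mix}, and it also covers components with equal or infinite entropies.

We then recover all the coding theorems \cite[Theorems 3--8]{Kuzuoka}, with the same constants and under the same numbers. The general formulas (Theorems \ref{thm:guess} and \ref{thm:code}) come directly from lists, without the one-shot bounds or a diagonal argument, and the one for guessing no longer needs a finite alphabet. The upper bound for guessing (Theorem \ref{thm:gdirect}) is obtained without majorization. The description of the minimizer \cite[Theorem 1]{Kuzuoka} is thus never used, and we do not reprove it. The remaining one-shot bounds (Theorems \ref{thm:gconv}, \ref{thm:sconv}, and \ref{thm:sdirect}) already have short classical proofs, which we include for completeness.

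\subsection{Related Work}

The closest idea is due to Renner and Wolf \cite{RW04,RW05}. They showed that their smooth R\'enyi entropy of order $\alpha<1$ agrees with the one of order zero, a logarithmic list size, up to an additive term and a change of $\varepsilon$ \cite[Lemma 2]{RW05}. Lemma \ref{lem:list} is the counterpart for Kuzuoka's entropy, which averages over $y$ where theirs takes the worst case, and is therefore smaller. Kuzuoka's earlier paper without side-information \cite{Kuzuoka15} uses the Renner--Wolf comparison to prove that the rate is non-negative, but treats mixtures through their spectrum and Koga's description of the minimizer \cite{Koga}.

Fixed-length coding of mixed sources is a standard topic of the information-spectrum method \cite{Han,NomuraHan}, and its link with the smooth entropy of order zero appears in \cite{Uyematsu}. Lemma \ref{lem:mix} is a statement of this known kind. We prove it by applying the usual direct part and strong converse to each component. What we add is the reduction of Kuzuoka's theorems to this statement.

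Among later works, Sakai and Tan \cite{SakaiTan} obtained finer expansions for i.i.d.~sources, as well as one-shot bounds for countable alphabets. Saito and Joudeh \cite{SaitoJoudeh} extended the guessing bounds to logarithmic loss, using the formulas of Koga and Kuzuoka for the minimizer. We know of no later proof of the formula for mixtures.

The tilted function \eqref{eq:gQ} and the use of H\"older's inequality go back to Campbell \cite{Campbell} and Arikan \cite{Arikan}; see \cite{Kumar} for a unified account. The stopping rule in the proof of Theorem \ref{thm:gdirect} is the $\varepsilon$-cutoff of Kostina, Polyanskiy, and Verd\'u \cite{KPV}, applied to the rank of $X$. Rules of this type are also used in \cite{Kuzuoka,SakaiTan,SaitoJoudeh}.

\subsection{Paper Organization}

Section \ref{sec:entropy} defines the entropy and the list error and states the results on the rate. Sections \ref{sec:guessing} and \ref{sec:coding} state the results on guessing and on source coding, and Section \ref{sec:conclusion} closes with some comments. The proofs are collected in the appendices.

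\section{Conditional Smooth R\'enyi Entropy}\label{sec:entropy}

Let $P=P_{XY}$ be a distribution on $\cX\times\cY$, where both alphabets are at most countable. Logarithms are natural unless a base is shown. Throughout, $\varepsilon\in[0,1)$, and the parameters $\alpha\in(0,1)$ and $\rho>0$ are tied by
\begin{align}
 \alpha=\frac{1}{1+\rho},\qquad\text{so that}\qquad\alpha\rho=1-\alpha.
\end{align}

Let $\cB^\varepsilon$ consist of the functions $Q$ with $0\le Q\le P$ and total mass at least $1-\varepsilon$. We regard such a $Q$ as a measure, and put
\begin{align}
 S_y\eqtri\sum_{x}Q(x,y)^\alpha,\qquad N(Q)\eqtri\sum_{y}S_y^{1+\rho}.
\end{align}
Kuzuoka's \emph{conditional $\varepsilon$-smooth R\'enyi entropy of order $\alpha$} is
\begin{align}
 H_\alpha^\varepsilon(X|Y)\eqtri\frac1\rho\log\inf_{Q\in\cB^\varepsilon}N(Q).
\end{align}

\begin{definition}
For real $t\ge0$, a set $\cL\subseteq\cX\times\cY$ is a \emph{$t$-list} if each section $\cL_y\eqtri\{x:(x,y)\in\cL\}$ has at most $t$ elements. The \emph{list error} is
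\begin{align}
 \eta(t)\eqtri\min\{P(\cL^c):\cL\text{ is a $t$-list}\}.
\end{align}
\end{definition}

The minimum is attained by keeping the $\lfloor t\rfloor$ most probable $x$ for each $y$, or all of them if there are fewer. Note that $\eta(t)=1$ for $t<1$.

A \emph{general source} $(\bX,\bY)$ is an arbitrary sequence of pairs $(X^n,Y^n)$ on $\cX^n\times\cY^n$. We write $\eta_n$ for the list error of $(X^n,Y^n)$. The rate considered in \cite{Kuzuoka} is
\begin{align}
 H_\alpha^\varepsilon(\bX|\bY)\eqtri\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1nH_\alpha^{\varepsilon+\delta}(X^n|Y^n).
 \label{eq:rate}
\end{align}

Now let $P_j=P_{X_jY_j}$ ($j=1,\dots,m$) be distributions on $\cX\times\cY$, and let $w_j>0$ be weights with sum one. Their \emph{mixture} is the source
\begin{align}
 P_{X^nY^n}=\sum_{j=1}^m w_jP_j^n,
 \label{eq:mixture}
\end{align}
where $P_j^n$ is the $n$-fold product. Put $h_j\eqtri H(X_j|Y_j)\in[0,\infty]$, number the components so that $h_1\ge\dots\ge h_m$, and let $A_i\eqtri\sum_{j<i}w_j$ for $i=1,\dots,m+1$. The main theorem is the following.

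\begin{theorem}[{\cite[Theorem 2]{Kuzuoka}}]\label{thm:mix}
For the mixture \eqref{eq:mixture}, every $\alpha\in(0,1)$, and every $\varepsilon\in[A_i,A_{i+1})$,
\begin{align}
 H_\alpha^\varepsilon(\bX|\bY)=H(X_i|Y_i).
 \label{eq:main}
\end{align}
If $A_i<\varepsilon<A_{i+1}$, then moreover $\frac1nH_\alpha^\varepsilon(X^n|Y^n)\to H(X_i|Y_i)$.
\end{theorem}

For a general source, define the \emph{list rate}
\begin{align}
 R_\varepsilon\eqtri\inf\Bigl\{R\in\mathbb{R}:\limsup_{n\to\infty}\eta_n(e^{nR})\le\varepsilon\Bigr\},
 \label{eq:listrate}
\end{align}
with $\inf\emptyset=\infty$. Every $R$ in this set is non-negative, because $\eta_n(t)=1$ for $t<1$.

\begin{theorem}\label{thm:rate}
For every general source and every $\alpha\in(0,1)$, we have $H_\alpha^\varepsilon(\bX|\bY)=R_\varepsilon$.
\end{theorem}

Both theorems are proved in Appendix \ref{app:entropy}.

\begin{remark}\label{rem:RW}
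The conditional entropy of Renner and Wolf is
\[
 \tilde H_\alpha^\varepsilon(X|Y)\eqtri\inf_{Q\in\cB^\varepsilon}\ \sup_{y:P_Y(y)>0}\frac{1}{1-\alpha}\log\frac{S_y}{P_Y(y)^\alpha}
 \ \ge\ H_\alpha^\varepsilon(X|Y).
\]
Lemma \ref{lem:list} holds for it as well: part (a) by \eqref{eq:concave}, and part (b) by the inequality just displayed. Hence so do Theorems \ref{thm:mix} and \ref{thm:rate}, and the two entropies have the same rate for every source.
\end{remark}

\section{Guessing}\label{sec:guessing}

A \emph{strategy} $G$ specifies, for each $y$, an enumeration of $\cX$ and a rule for giving up. Let $\sigma(x,y)\in\{1,2,\dots\}$ be the position of $x$ in the enumeration. Let $\lambda_y(k)$ be the probability that the rule permits the $k$-th guess; any non-increasing sequence in $[0,1]$ is allowed. The probability that $(X,Y)=(x,y)$ and the guesser succeeds is
\begin{align}
 Q_G(x,y)\eqtri\lambda_y(\sigma(x,y))P(x,y).
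\end{align}
The error probability and the cost of $G$ are
\begin{align}
 p_e(G)\eqtri1-\sum_{x,y}Q_G(x,y),\qquad
 \bar C_\rho(G)\eqtri\sum_{x,y}Q_G(x,y)\sigma(x,y)^\rho.
\end{align}

\begin{theorem}\label{thm:gconv}
Let $\abs{\cX}=K<\infty$. Every strategy with $p_e(G)\le\varepsilon$ has
\begin{align}
 \bar C_\rho(G)\ge(1+\log K)^{-\rho}e^{\rho H_\alpha^\varepsilon(X|Y)}.
\end{align}
\end{theorem}

\begin{theorem}\label{thm:gdirect}
Let $\abs{\cX}=K<\infty$. Some strategy with $p_e(G)\le\varepsilon$ has
\begin{align}
 \bar C_\rho(G)\le e^{\rho H_\alpha^\varepsilon(X|Y)}.
\end{align}
\end{theorem}

We turn to general sources, for which $\cX$ may again be infinite.

\begin{definition}\label{def:ach}
The \emph{guessing exponent} $\Eg(\rho,\varepsilon|\bX,\bY)$ is the infimum of the real numbers $E$ for which some strategies $G_n$ for $(X^n,Y^n)$ satisfy
\begin{align}
 \limsup_{n\to\infty}p_e(G_n)\le\varepsilon,\qquad
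 \limsup_{n\to\infty}\frac1n\log\bar C_\rho(G_n)\le E.
 \label{eq:ach}
\end{align}
\end{definition}

\begin{theorem}\label{thm:guess}
For every general source, $\Eg(\rho,\varepsilon|\bX,\bY)=\rho H_{1/(1+\rho)}^\varepsilon(\bX|\bY)$.
\end{theorem}

Appendix \ref{app:guess} contains the proofs of these three theorems. Theorems \ref{thm:mix} and \ref{thm:guess} give the single-letter form.

\begin{corollary}
For the mixture \eqref{eq:mixture} and $\varepsilon\in[A_i,A_{i+1})$, we have $\Eg(\rho,\varepsilon|\bX,\bY)=\rho H(X_i|Y_i)$.
\end{corollary}

\section{Source Coding}\label{sec:coding}

A \emph{code} $\Phi$ with common side-information specifies, for each $y$, a prefix-free set $\cC_y\subseteq\{0,1\}^*$, a possibly stochastic encoder from $\cX$ to $\cC_y$, and a decoder $\psi_y\colon\cC_y\to\cX$. Let $C$ be the codeword sent and $\len{C}$ its length in bits. The error probability and the exponential moment of $\Phi$ are
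\begin{align}
 p_e(\Phi)\eqtri\Pr\{\psi_Y(C)\ne X\},\qquad M_\rho(\Phi)\eqtri\Ex\bigl[2^{\rho\len{C}}\bigr].
\end{align}

\begin{theorem}\label{thm:sconv}
Every code with $p_e(\Phi)\le\varepsilon$ has $M_\rho(\Phi)\ge e^{\rho H_\alpha^\varepsilon(X|Y)}$.
\end{theorem}

\begin{theorem}\label{thm:sdirect}
Some code with $p_e(\Phi)\le\varepsilon$ has $M_\rho(\Phi)\le2^{2\rho}e^{\rho H_\alpha^\varepsilon(X|Y)}+\varepsilon2^\rho$.
\end{theorem}

Define $\Es(\rho,\varepsilon|\bX,\bY)$ as in Definition \ref{def:ach}, with codes in place of strategies and $M_\rho$ in place of $\bar C_\rho$.

\begin{theorem}\label{thm:code}
For every general source, $\Es(\rho,\varepsilon|\bX,\bY)=\rho H_{1/(1+\rho)}^\varepsilon(\bX|\bY)$.
\end{theorem}

The proofs are in Appendix \ref{app:code}. Theorem \ref{thm:mix} again gives the single-letter form.

\begin{corollary}
For the mixture \eqref{eq:mixture} and $\varepsilon\in[A_i,A_{i+1})$, we have $\Es(\rho,\varepsilon|\bX,\bY)=\rho H(X_i|Y_i)$.
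\end{corollary}

\section{Concluding Remarks}\label{sec:conclusion}

The entropy rate, $\Eg/\rho$, and $\Es/\rho$ all equal the list rate $R_\varepsilon$. This explains why the single-letter formula does not depend on $\alpha$. It also shows that both exponents are attained by simple schemes: a guesser who stops after a fixed number of guesses, and a fixed-length code.

The constants in the one-shot bounds have not been improved here, and orders $\alpha>1$ have not been considered.

\appendices

\section{Proof of Theorems \ref{thm:mix} and \ref{thm:rate}}\label{app:entropy}

\subsection{Lemmas}\label{app:lemmas}

For $g\colon\cX\times\cY\to(0,\infty]$, write $\Ex_Q[g^\rho]$ for the sum of $Qg^\rho$ over the support of $Q$. Let $t>0$. If $0\le Q\le P$ has mass at least $1-p$ and $\{g\le t\}$ is a $t$-list, then
\begin{align}
 \eta(t)-p\ \le\ Q\{g>t\}\ \le\ t^{-\rho}\,\Ex_Q[g^\rho].
 \label{eq:key}
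\end{align}
The first inequality holds because $\eta(t)\le P\{g>t\}$ and $P-Q$ is a non-negative measure of mass at most $p$. The second is Markov's inequality. Note that $\{g\le t\}$ is a $t$-list whenever $\sum_x1/g(x,y)\le1$ for all $y$.

\begin{lemma}\label{lem:list}
For every $t>0$:
\begin{enumerate}
\item[(a)] if $\eta(t)\le\varepsilon$, then $H_\alpha^\varepsilon(X|Y)\le\log t$;
\item[(b)] $\eta(t)\le\varepsilon+t^{-\rho}e^{\rho H_\alpha^\varepsilon(X|Y)}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Let $Q$ be the restriction of $P$ to an optimal $t$-list, so that $Q\in\cB^\varepsilon$. Each $S_y$ has at most $t$ nonzero terms, and concavity of $u\mapsto u^\alpha$ gives
\begin{align}
 S_y\le t^{1-\alpha}P_Y(y)^\alpha.
 \label{eq:concave}
\end{align}
Hence $N(Q)\le\sum_yt^\rho P_Y(y)=t^\rho$.

(b) For $Q\in\cB^\varepsilon$ with $N(Q)<\infty$, put
\begin{align}
 g_Q(x,y)\eqtri S_y/Q(x,y)^\alpha
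 \label{eq:gQ}
\end{align}
on the support of $Q$, and $g_Q\eqtri\infty$ elsewhere. Since $1-\alpha\rho=\alpha$,
\begin{align}
 \sum_x\frac{1}{g_Q(x,y)}\le1,\qquad
 \Ex_Q[g_Q^\rho]=\sum_yS_y^\rho\sum_xQ(x,y)^\alpha=N(Q).
 \label{eq:gQprop}
\end{align}
So \eqref{eq:key} gives $\eta(t)\le\varepsilon+t^{-\rho}N(Q)$. This is trivially true when $N(Q)=\infty$. Take the infimum over $Q$.
\end{IEEEproof}

\begin{lemma}\label{lem:mix}
For the mixture \eqref{eq:mixture} and every real $R\notin\{h_1,\dots,h_m\}$,
\begin{align}
 \lim_{n\to\infty}\eta_n(e^{nR})=\sum_{j:h_j>R}w_j.
\end{align}
\end{lemma}

\begin{IEEEproof}
Let $\cT_j(s)\eqtri\{(\bx,\by):P_j^n(\bx|\by)\ge e^{-ns}\}$, where the conditional probability is taken to be zero if $\by$ has probability zero under $P_j^n$. This set is an $e^{ns}$-list. Under $P_j^n$, the variable $-\frac1n\log P_j^n(\bx|\by)$ is an average of non-negative i.i.d.~variables with mean $h_j$. By the law of large numbers, $P_j^n(\cT_j(s))$ tends to $1$ if $s>h_j$ and to $0$ if $s<h_j$. Choose $\gamma>0$ such that no $h_j$ lies in $[R-\gamma,R+\gamma]$.

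The union $\bigcup_j\cT_j(R-\gamma)$ is an $e^{nR}$-list once $e^{n\gamma}\ge m$. Its $P_j^n$-probability tends to $1$ whenever $h_j<R$. Averaging over $j$ gives $\limsup_n\eta_n(e^{nR})\le\sum_{j:h_j>R}w_j$.

If $h_j>R$, then every $e^{nR}$-list $\cL$ satisfies
\[
 P_j^n(\cL)\le P_j^n(\cT_j(R+\gamma))+e^{nR}e^{-n(R+\gamma)}.
\]
The right side does not depend on $\cL$ and tends to $0$. Averaging over $j$ gives $\liminf_n\eta_n(e^{nR})\ge\sum_{j:h_j>R}w_j$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:mix}}\label{app:mix}

Let $A_i<\varepsilon<A_{i+1}$ and $R\notin\{h_1,\dots,h_m\}$.

If $R>h_i$, the limit in Lemma \ref{lem:mix} is at most $A_i<\varepsilon$. By Lemma \ref{lem:list}(a), $H_\alpha^\varepsilon(X^n|Y^n)\le nR$ for large $n$.

If $R<h_i$, the limit is at least $A_{i+1}>\varepsilon$. By Lemma \ref{lem:list}(b), for large $n$,
\[
 H_\alpha^\varepsilon(X^n|Y^n)\ge nR+\frac1\rho\log\bigl(\eta_n(e^{nR})-\varepsilon\bigr)=nR-O(1).
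\]

Thus $\frac1nH_\alpha^\varepsilon(X^n|Y^n)\to h_i$. For $\varepsilon\in[A_i,A_{i+1})$, this applies to $\varepsilon+\delta$ for all small $\delta>0$, which proves \eqref{eq:main}.\qed

\subsection{Proof of Theorem \ref{thm:rate}}

Suppose that $\limsup_n\eta_n(e^{nR})\le\varepsilon$. For each small $\delta>0$, Lemma \ref{lem:list}(a) gives $H_\alpha^{\varepsilon+\delta}(X^n|Y^n)\le nR$ for large $n$. Hence $H_\alpha^\varepsilon(\bX|\bY)\le R_\varepsilon$.

Suppose next that $R>H_\alpha^\varepsilon(\bX|\bY)$. For each small $\delta>0$, we have $\limsup_n\frac1nH_\alpha^{\varepsilon+\delta}(X^n|Y^n)<R$, so Lemma \ref{lem:list}(b) gives $\limsup_n\eta_n(e^{nR})\le\varepsilon+\delta$. Letting $\delta\downarrow0$ shows that $R_\varepsilon\le R$.\qed

\section{Proof of Theorems \ref{thm:gconv}, \ref{thm:gdirect}, and \ref{thm:guess}}\label{app:guess}

\subsection{Proof of Theorem \ref{thm:gconv}}

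Suppose that $\sum_x1/g(x,y)\le s$ for all $y$. On the support of $Q$, write $Q^\alpha=(Qg^\rho)^\alpha(1/g)^{1-\alpha}$. H\"older's inequality gives $S_y\le(\sum_xQg^\rho)^\alpha s^{1-\alpha}$, and so
\begin{align}
 N(Q)\le s^\rho\,\Ex_Q[g^\rho].
 \label{eq:holder}
\end{align}
(If $g=\infty$ somewhere on the support, this is trivial.) Apply \eqref{eq:holder} with $Q=Q_G\in\cB^\varepsilon$, $g=\sigma$, and $s=1+\log K\ge\sum_{k\le K}1/k$.\qed

\subsection{Proof of Theorem \ref{thm:gdirect}}

For each $y$, guess in order of decreasing probability, so that $P\{\sigma>t\}=\eta(t)$ for all $t\ge0$. Let $k\in\{1,\dots,K\}$ be the least integer with $\eta(k)\le\varepsilon$. Whatever $y$ is, permit the first $k-1$ guesses, permit the $k$-th with probability
\[
 \frac{\eta(k-1)-\varepsilon}{\eta(k-1)-\eta(k)}\in(0,1],
\]
and permit no others. Then $Q_G$ has mass exactly $1-\varepsilon$. It equals $P$ on $\{\sigma<k\}$ and vanishes on $\{\sigma>k\}$. So $Q_G\{\sigma>t\}$ is $\eta(t)-\varepsilon$ for $t<k$, and $0$ for $t\ge k$.

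Take any $Q\in\cB^\varepsilon$ with $N(Q)<\infty$. By \eqref{eq:gQprop} and the first inequality of \eqref{eq:key},
\[
 Q_G\{\sigma>t\}\le Q\{g_Q>t\}\qquad\text{for all }t>0.
\]
Integrating against $\rho t^{\rho-1}dt$ gives $\bar C_\rho(G)\le\Ex_Q[g_Q^\rho]=N(Q)$. Since $G$ does not depend on $Q$, we may take the infimum over $Q$.\qed

\subsection{Proof of Theorem \ref{thm:guess}}

By Theorem \ref{thm:rate}, it suffices to show that $\Eg=\rho R_\varepsilon$.

\begin{IEEEproof}[Direct Part]
Suppose that $\limsup_n\eta_n(e^{nR})\le\varepsilon$. Guess the members of an optimal $e^{nR}$-list and then give up. The error probability is $\eta_n(e^{nR})$ and the cost is at most $e^{n\rho R}$. Hence $\Eg\le\rho R$.
\end{IEEEproof}

\begin{IEEEproof}[Converse Part]
Suppose that \eqref{eq:ach} holds and $\rho R>E$. For any strategy, $\{\sigma\le t\}$ is a $t$-list. So \eqref{eq:key} with $Q=Q_{G_n}$ and $g=\sigma$ gives
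\begin{align}
 \eta_n(e^{nR})\le p_e(G_n)+e^{-n\rho R}\,\bar C_\rho(G_n).
 \label{eq:conv}
\end{align}
The last term tends to $0$, so $R_\varepsilon\le R$. Hence $\rho R_\varepsilon\le E$.
\end{IEEEproof}

\section{Proof of Theorems \ref{thm:sconv}, \ref{thm:sdirect}, and \ref{thm:code}}\label{app:code}

\subsection{Proof of Theorem \ref{thm:sconv}}

Given a code $\Phi$, put
\[
 Q_\Phi(x,y)\eqtri\Pr\{X=x,\ Y=y,\ \psi_y(C)=x\},\qquad
 g_\Phi(x,y)\eqtri\min\{2^{\len{c}}:c\in\cC_y,\ \psi_y(c)=x\},
\]
with $\min\emptyset=\infty$. Then $Q_\Phi\le P$ has mass $1-p_e(\Phi)$, and
\begin{align}
 \sum_x\frac{1}{g_\Phi(x,y)}\le1,\qquad\Ex_{Q_\Phi}[g_\Phi^\rho]\le M_\rho(\Phi).
 \label{eq:kraft}
\end{align}
The first inequality is Kraft's. The second holds because $2^{\len{C}}\ge g_\Phi(X,Y)$ whenever decoding is correct. Now \eqref{eq:holder} with $s=1$ gives $N(Q_\Phi)\le M_\rho(\Phi)$, and $Q_\Phi\in\cB^\varepsilon$.\qed

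\subsection{Proof of Theorem \ref{thm:sdirect}}

If the entropy is infinite, any lossless prefix code will do. Otherwise, let $Q$ minimize $N$ over $\cB^\varepsilon$. A minimizer exists: a minimizing sequence has a pointwise convergent subsequence, whose limit lies in $\cB^\varepsilon$ by dominated convergence and is optimal by Fatou's lemma.

By \eqref{eq:gQprop} and the converse of Kraft's inequality, for each $y$ there is a prefix code on $\{x:Q(x,y)>0\}$ with lengths $\lceil\log_2g_Q(x,y)\rceil$. For such $x$, with probability $Q(x,y)/P(x,y)$, send $0$ followed by the codeword of $x$. In all other cases send $1$. The word $1$ is sent with probability at most $\varepsilon$, and every other word is decoded correctly. Finally,
\[
 M_\rho\le\Ex_Q[(4g_Q)^\rho]+\varepsilon2^\rho=2^{2\rho}N(Q)+\varepsilon2^\rho,
\]
as required.\qed

\subsection{Proof of Theorem \ref{thm:code}}

By Theorem \ref{thm:rate}, it suffices to show that $\Es=\rho R_\varepsilon$.

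\begin{IEEEproof}[Direct Part]
Suppose that $\limsup_n\eta_n(e^{nR})\le\varepsilon$, and put $t=e^{nR}\ge1$. Send the position of $X^n$ in an optimal $t$-list with $\lfloor\log_2t\rfloor+1$ bits, using any one of the codewords if $X^n$ is not in the list. Then $p_e\le\eta_n(t)$ and $M_\rho\le(2t)^\rho$. Hence $\Es\le\rho R$.
\end{IEEEproof}

\begin{IEEEproof}[Converse Part]
By \eqref{eq:key} and \eqref{eq:kraft}, every code $\Phi_n$ satisfies \eqref{eq:conv} with $p_e(\Phi_n)$ and $M_\rho(\Phi_n)$ on the right side. As in the case of guessing, it follows that $\rho R_\varepsilon\le\Es$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Massey}
J.~L. Massey, ``Guessing and entropy,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 1994, p.~204.

\bibitem{Arikan}
E.~Arikan, ``An inequality on guessing and its application to sequential decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~1, pp.~99--105, 1996.

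\bibitem{Arimoto}
S.~Arimoto, ``Information measures and capacity of order $\alpha$ for discrete memoryless channels,'' in \emph{Topics in Information Theory}, Colloq. Math. Soc. J\'anos Bolyai, vol.~16, 1977, pp.~41--52.

\bibitem{Kuzuoka}
S.~Kuzuoka, ``On the conditional smooth R\'enyi entropy and its applications in guessing and source coding,'' arXiv:1810.09070, 2018; \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, pp.~1674--1690, 2020.

\bibitem{RW04}
R.~Renner and S.~Wolf, ``Smooth R\'enyi entropy and applications,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2004.

\bibitem{RW05}
R.~Renner and S.~Wolf, ``Simple and tight bounds for information reconciliation and privacy amplification,'' in \emph{Advances in Cryptology -- ASIACRYPT 2005}, LNCS 3788, pp.~199--216.

\bibitem{Kuzuoka15}
S.~Kuzuoka, ``On the smooth R\'enyi entropy and variable-length source coding allowing errors,'' arXiv:1512.06499, 2015.

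\bibitem{Koga}
H.~Koga, ``Characterization of the smooth R\'enyi entropy using majorization,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2013.

\bibitem{Han}
T.~S. Han, \emph{Information-Spectrum Methods in Information Theory}. Springer, 2003.

\bibitem{NomuraHan}
R.~Nomura and T.~S. Han, ``Second-order Slepian-Wolf coding theorems for non-mixed and mixed sources,'' arXiv:1207.2505, 2012.

\bibitem{Uyematsu}
T.~Uyematsu, ``A new unified method for fixed-length source coding problems of general sources,'' \emph{IEICE Trans. Fundamentals}, vol.~E93-A, no.~11, pp.~1868--1877, 2010.

\bibitem{SakaiTan}
Y.~Sakai and V.~Y.~F. Tan, ``Asymptotic expansions of smooth R\'enyi entropies and their applications,'' arXiv:2003.05545, 2020.

\bibitem{SaitoJoudeh}
S.~Saito and H.~Joudeh, ``Soft guessing under logarithmic loss allowing errors and variable-length source coding,'' arXiv:2510.09015, 2025.

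\bibitem{Campbell}
L.~L. Campbell, ``A coding theorem and R\'enyi's entropy,'' \emph{Information and Control}, vol.~8, no.~4, pp.~423--429, 1965.

\bibitem{Kumar}
M.~Ashok Kumar, A.~Sunny, A.~Thakre, and A.~Kumar, ``A unified framework for problems on guessing, source coding and task partitioning,'' arXiv:1907.06889, 2019.

\bibitem{KPV}
V.~Kostina, Y.~Polyanskiy, and S.~Verd\'u, ``Variable-length compression allowing errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~8, pp.~4316--4330, 2015.

\end{thebibliography}

\end{document}
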